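\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\restrict}{\mathbin{\upharpoonright}}

\title{ZF proves that there is a definable Ord-Suslin tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every model of $\ZF$ has a definable $\Ord$-Suslin tree: a tree of height
$\Ord$, with set-sized levels, in which every definable chain and every
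definable antichain is a set. A single parameter-free $\Delta_2$ definition
works in all models, while the chains and antichains may be defined with
arbitrary parameters. Enayat and Hamkins conjectured that such a tree exists
when $V=L$, and it turns out that neither constructibility nor the axiom of
choice is needed. The proof extracts from the cumulative hierarchy a definable
square sequence on $\Ord$ that guesses every definable club. It follows also
that there is a definable coloring of pairs of ordinals taking every ordinal
value on every definable proper class of ordinals. Finally, every countable
model of $\ZFC$ has expansions to G\"odel--Bernays set theory both with and
without $\Ord$-Suslin trees.
\end{abstract}

\maketitle

\section{Introduction}

The Suslin hypothesis for the class of all ordinals, when read as a statement
about definable classes, is refutable in $\ZF$. To say this precisely, call a
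class tree an \emph{$\Ord$-tree} if it has height $\Ord$ and each of its levels
is a set. A definable $\Ord$-tree is \emph{definably Suslin} if all of its
definable chains and antichains are sets. Definitions may use set parameters
unless we say otherwise.

\begin{maintheorem}[$\ZF$]\label{Main.Suslin}
There is a definably Suslin $\Ord$-tree $T\subseteq 2^{<\Ord}$. It is
$\Delta_2$-definable without parameters, and $|T_\alpha|\leq|\alpha|$ for every
infinite $\alpha$.
\end{maintheorem}

The closest earlier result is the theorem of Enayat and Hamkins
\cite[theorem 2.6]{EH} that every model of $\ZFC$ has a definable $\Ord$-tree
with no definable cofinal branch. It builds on Kaufmann's work \cite{Kaufmann}
on end extensions, and a special case was sketched in
\cite[remark 3.5]{EnayatPowerlike}; related results on end extensions of models
of $\ZF$ appear in \cite{EnayatDeadEnds}. Since Jensen \cite{Jensen} had shown
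that in $L$ every inaccessible cardinal that is not weakly compact carries a
Suslin tree, Enayat and Hamkins conjectured in \cite{EH} that every model of
$V=L$ has a definably Suslin $\Ord$-tree. Main theorem \ref{Main.Suslin} proves
this conjecture without its hypothesis. It also removes the axiom of choice
from their theorem.

Jensen's construction rests on two principles, square and diamond. Diamond is
not available to us, because the definable $\diamondsuit_{\Ord}$ is equivalent
over $\ZFC$ to the existence of a definable well-ordering of the universe
\cite[theorem B]{EH}. Square, on the other hand, holds outright, whatever large
cardinals there may be.

\begin{maintheorem}[$\ZF$]\label{Main.Square}
There is a sequence $\langle C_\alpha\mid\alpha\text{ a limit ordinal}\rangle$,
$\Delta_2$-definable without parameters, such that:
\begin{enumerate}
\item $C_\alpha$ is closed and unbounded in $\alpha$.
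\item If $\beta<\alpha$ is a limit point of $C_\alpha$, then
$C_\beta=C_\alpha\cap\beta$.
\item For every definable club $D\subseteq\Ord$ there is a definable club of
ordinals $\alpha$ for which a final segment of $C_\alpha$ is contained in $D$.
\end{enumerate}
The sequence has no definable thread.
\end{maintheorem}

A \emph{thread} is a club $D\subseteq\Ord$ with $D\cap\alpha=C_\alpha$ for all
limit points $\alpha$ of $D$. The set $C_\alpha$ will consist of ordinals
$\gamma$ for which $V_\gamma$ resembles $V_\alpha$ about as closely as is
possible for cofinally many $\gamma$. The recursion that builds the tree cannot
consult truth in $V$, but as it climbs $C_\alpha$ it can consult these
structures $V_\gamma$ instead. By statement (3), for any given formula there is
an $\alpha$ at which their answers are eventually right. In place of diamond we
use the fact that a tree with a definable proper class antichain has one that
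is definable without parameters. Only countably many definitions therefore need
attention, and they can be taken in turn.

The tree yields the strongest negative partition relation for pairs.

\begin{maintheorem}[$\ZF$]\label{Main.Coloring}
There is a coloring $c:[\Ord]^2\to\Ord$, definable without parameters, that
maps $[X]^2$ onto $\Ord$ for every definable proper class $X\subseteq\Ord$.
\end{maintheorem}

In comparison, \cite[theorem A(2)]{EH} provides in $\ZFC$ a two-coloring with no
definable homogeneous proper class, on the pairs from some definable proper
class.

We work in $\ZF$ unless another theory is named. An assertion about all
definable classes is a scheme, with one instance for each formula, and so the
results apply to every model of $\ZF$, including the $\omega$-nonstandard ones.
Limit ordinals are nonzero, final segments are nonempty, and
$\sup\emptyset=0$. Main theorem \ref{Main.Square} is proved in section
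\ref{Section.Square}, and the other two in section \ref{Section.Tree}.

\section{Correct levels of the cumulative hierarchy}

The $\Sigma_0$ formulas are the bounded formulas, the $\Pi_k$ formulas are the
negations of $\Sigma_k$ formulas, and a $\Sigma_{k+1}$ formula is a $\Pi_k$
formula preceded by a possibly empty block of existential quantifiers. Up to
logical equivalence, these classes increase with $k$ and include all formulas.

For ordinals $0<\gamma\leq\alpha$ and $k<\omega$, write $\gamma\prec_k\alpha$
if $\langle V_\gamma,\in\rangle$ and $\langle V_\alpha,\in\rangle$ agree on all
$\Sigma_k$ formulas with parameters from $V_\gamma$. Write
$\gamma\prec_\omega\alpha$ if this holds for every $k<\omega$. For
$k\leq\omega$ let
$$K_k(\alpha)=\{\,\gamma\mid 0<\gamma<\alpha\text{ and }\gamma\prec_k\alpha\,\}.$$
Only satisfaction in set structures is involved here, so this is one
definition, with $k$ and $\alpha$ as variables. The sets $K_k(\alpha)$ decrease
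as $k$ increases, beginning with $K_0(\alpha)=\alpha\setminus\{0\}$.

\begin{lemma}\label{Lemma.Basic}
Let $\alpha>0$ and $k\leq\omega$.
\begin{enumerate}
\item If $\beta\in K_k(\alpha)$, then $K_k(\beta)=K_k(\alpha)\cap\beta$.
\item If $k<\omega$ and $\gamma\prec_k\alpha$, then a $\Sigma_{k+1}$ statement
with parameters from $V_\gamma$ holds in $V_\gamma$ if and only if it holds in
$V_\alpha$ with witnesses in $V_\gamma$.
\item $K_k(\alpha)$ is closed in $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the structures $V_\beta$ and $V_\alpha$ agree on the relevant
statements, so a smaller $V_\gamma$ agrees with one of them just when it agrees
with the other. For (2), the $\Pi_k$ matrix of the statement is absolute between
$V_\gamma$ and $V_\alpha$.

For (3) we may assume $k<\omega$. Let $\beta<\alpha$ be a limit point of
$K_k(\alpha)$. We show $\beta\prec_i\alpha$ by induction on $i\leq k$, the case
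$i=0$ being clear. Suppose that $i<k$ and $\beta\prec_i\alpha$. By (2),
$\Sigma_{i+1}$ statements pass upward from $V_\beta$ to $V_\alpha$. If such a
statement, with parameters from $V_\beta$, holds in $V_\alpha$, then it holds in
$V_\gamma$ for any $\gamma\in K_k(\alpha)\cap\beta$ above the ranks of the
parameters. It therefore has witnesses in $V_\gamma\subseteq V_\beta$, and so it
holds in $V_\beta$ by (2).
\end{proof}

Now let $k$ be a natural number of the metatheory. Then $\Sigma_k$ satisfaction
in $V$ is definable, and by the reflection theorem the class $\Cor_k$ of
$\gamma>0$ with $V_\gamma\prec_{\Sigma_k}V$ is a definable club. This is the
class called $C^{(k)}$ in \cite{Bagaria}. Just as in lemma
\ref{Lemma.Basic}(1),
\begin{equation}\label{Eq.Correct}
K_k(\alpha)=\Cor_k\cap\alpha\qquad\text{for all }\alpha\in\Cor_k.
\end{equation}
We recall the familiar fact that these classes generate the definable clubs.

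\begin{lemma}\label{Lemma.Clubs}
If $D\subseteq\Ord$ is a club definable from $p$, then for some $k$, depending
only on the defining formula, $D$ contains every $\gamma\in\Cor_k$ with
$p\in V_\gamma$. If no parameter is used, then $\Cor_k\subseteq D$.
\end{lemma}

\begin{proof}
Choose $k$ so that the defining formula, and the assertion that above every
ordinal there is one satisfying it, are both logically equivalent to $\Sigma_k$
formulas. Then each such $\gamma$ is a limit point of $D$.
\end{proof}

\section{The definable square sequence}\label{Section.Square}

The construction is modeled on Jensen's proof of square in $L$ \cite{Jensen}.
We locate the first level of complexity at which $\alpha$ fails to reflect,
use the failure to produce a club, and check that the limit points of the club
fail in the same way. No fine structure is needed, since the only substructures
that we consider are rank initial segments.

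Say that a limit ordinal $\alpha$ has \emph{degree} $n<\omega$ if $K_n(\alpha)$
is unbounded in $\alpha$ and $K_{n+1}(\alpha)$ is bounded. If there is no such
$n$, then $K_k(\alpha)$ is unbounded for every $k<\omega$, and we say that
$\alpha$ has \emph{infinite degree}.

Suppose that $\alpha$ has degree $n$. Put $K=K_n(\alpha)$ and
$\mu_\alpha=\sup K_{n+1}(\alpha)<\alpha$. For $\xi\leq\gamma$ with $\gamma>0$,
let
$$S(\gamma,\xi)=\{\,(\varphi,\vec a)\mid\varphi\text{ is }\Sigma_{n+1},\
\vec a\text{ is a finite tuple from }V_\xi,\text{ and }
V_\gamma\models\varphi[\vec a]\,\}.$$
By lemma \ref{Lemma.Basic}, the sets $S(\gamma,\xi)$ increase under inclusion as
$\gamma$ runs through the elements of $K\cup\{\alpha\}$ that are at least $\xi$.
An ordinal $\gamma\in K$ belongs to $K_{n+1}(\alpha)$ exactly when
$S(\gamma,\gamma)=S(\alpha,\gamma)$. For $\xi<\alpha$ define
$$g_\alpha(\xi)=\text{the least }\gamma\in K\cup\{\alpha\}\text{ such that }
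\gamma\geq\xi\text{ and }S(\gamma,\xi)=S(\alpha,\xi).$$
This function is nondecreasing, and its fixed points are exactly the elements
of $K_{n+1}(\alpha)$. Thus
\begin{equation}\label{Eq.NoFixedPoints}
g_\alpha(\xi)>\xi\qquad\text{whenever }\mu_\alpha<\xi<\alpha.
\end{equation}
It is also continuous. Indeed, if $\xi<\alpha$ is a limit and
$\delta=\sup_{\eta<\xi}g_\alpha(\eta)$, then $\delta\geq\xi$, and
$\delta\in K\cup\{\alpha\}$ because $K$ is closed. Every finite tuple from
$V_\xi$ comes from some $V_\eta$ with $\eta<\xi$, so
$S(\delta,\xi)=S(\alpha,\xi)$, and hence $g_\alpha(\xi)=\delta$.

Let $\rho_\alpha$ be the least $\xi<\alpha$ with $g_\alpha(\xi)=\alpha$, if there
is one. The next lemma plays the role of condensation.

\begin{lemma}\label{Lemma.Condensation}
Let $\alpha$ have degree $n$, with $K$ and $S$ as above, and let $\beta$ be a
limit point of $K$ with $\mu_\alpha<\beta<\alpha$. Suppose that $\sigma<\beta$
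satisfies
\begin{enumerate}
\item[(i)] $g_\alpha(\xi)<\beta$ for all $\xi<\sigma$, and
\item[(ii)] $S(\gamma,\sigma)\neq S(\beta,\sigma)$ for all $\gamma\in K$ with
$\sigma\leq\gamma<\beta$.
\end{enumerate}
Then $\beta$ has degree $n$, and
$$K_n(\beta)=K\cap\beta,\qquad\mu_\beta=\mu_\alpha,\qquad
g_\beta\restrict\sigma=g_\alpha\restrict\sigma,\qquad\rho_\beta=\sigma.$$
\end{lemma}

\begin{proof}
By lemma \ref{Lemma.Basic} we have $\beta\in K$ and $K_n(\beta)=K\cap\beta$,
which is unbounded in $\beta$. Hypothesis (i) gives
\begin{equation}\label{Eq.Agree}
S(\beta,\xi)=S(\alpha,\xi)\qquad\text{for all }\xi<\sigma.
\end{equation}
We claim that $K_{n+1}(\beta)=K_{n+1}(\alpha)$. Both are subsets of
$K\cap\beta$, the second because $\mu_\alpha<\beta$. So let
$\gamma\in K\cap\beta$. If $\gamma<\sigma$, then
$S(\beta,\gamma)=S(\alpha,\gamma)$ by \eqref{Eq.Agree}, and $\gamma$ belongs to
both sets or to neither. If $\gamma\geq\sigma$, then
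$S(\gamma,\sigma)\subsetneq S(\beta,\sigma)\subseteq S(\alpha,\sigma)$ by (ii),
and $\gamma$ belongs to neither. This proves the claim, and so $\beta$ has degree
$n$ and $\mu_\beta=\mu_\alpha$.

For $\xi<\sigma$, it follows from (i) and \eqref{Eq.Agree} that
$g_\beta(\xi)=g_\alpha(\xi)<\beta$. Hypothesis (ii) says that
$g_\beta(\sigma)=\beta$. Hence $\rho_\beta=\sigma$.
\end{proof}

\begin{theorem}\label{Theorem.Coherent}
There is a sequence $\langle C_\alpha\mid\alpha\text{ a limit ordinal}\rangle$,
$\Delta_2$-definable without parameters, satisfying statements (1) and (2) of
main theorem \ref{Main.Square}, such that whenever $k<\omega$ and $K_k(\alpha)$
is unbounded in $\alpha$, a final segment of $C_\alpha$ is contained in
$K_k(\alpha)$. Moreover, for such $k$, either $C_\alpha\subseteq K_k(\alpha)$ or
$C_\alpha$ has order type $\omega$.
\end{theorem}

\begin{proof}
There are five cases. In each we define $C_\alpha$, show that it is unbounded
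in $\alpha$, and show that every limit point $\beta<\alpha$ of $C_\alpha$
belongs to $C_\alpha$ and has $C_\beta=C_\alpha\cap\beta$. The last step is
vacuous when $C_\alpha$ has order type $\omega$.

\smallskip
\emph{Case 1: $K_\omega(\alpha)$ is unbounded in $\alpha$.} Let
$C_\alpha=K_\omega(\alpha)$. By lemma \ref{Lemma.Basic}, a limit point
$\beta<\alpha$ belongs to this set and has $K_\omega(\beta)=C_\alpha\cap\beta$.
So $\beta$ falls under case 1 as well, and $C_\beta=C_\alpha\cap\beta$.

\smallskip
\emph{Case 2: $\alpha$ has infinite degree, but $K_\omega(\alpha)$ is bounded.}
For $k<\omega$ let $\gamma_k$ be the least element of $K_k(\alpha)$ strictly
above $\sup K_\omega(\alpha)$. These ordinals are nondecreasing. If their
supremum were below $\alpha$, it would belong to every one of the closed sets
$K_k(\alpha)$, and hence to $K_\omega(\alpha)$, which is impossible. So
$C_\alpha=\{\,\gamma_k\mid k<\omega\,\}$ is unbounded in $\alpha$ and has order
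type $\omega$. All but finitely many of its elements lie in any given
$K_k(\alpha)$ with $k<\omega$.

\smallskip
In the remaining cases $\alpha$ has finite degree $n$. We use $K$ and $S$ as
above, and write $\mu$, $g$ and $\rho$ for $\mu_\alpha$, $g_\alpha$ and
$\rho_\alpha$. In these cases $C_\alpha$ will be a subset of $K$, and therefore
of every unbounded $K_k(\alpha)$.

\smallskip
\emph{Case 3: $\rho$ does not exist.} Then $g$ maps $\alpha$ into $\alpha$. Let
$\gamma_0=\mu+1$ and $\gamma_{i+1}=g(\gamma_i)$. By \eqref{Eq.NoFixedPoints} this
sequence is strictly increasing. If its supremum were below $\alpha$, then by
continuity it would be a fixed point of $g$ above $\mu$. So
$C_\alpha=\{\,\gamma_i\mid 1\leq i<\omega\,\}$ is unbounded in $\alpha$ and has
order type $\omega$.

\smallskip
\emph{Case 4: $\rho$ is a limit ordinal.} Let
$$C_\alpha=\{\,g(\xi)\mid\xi<\rho\text{ and }g(\xi)>\mu\,\}.$$
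This is an unbounded subset of $\alpha$, by the continuity of $g$ at $\rho$.
Suppose that $\beta<\alpha$ is a limit point of $C_\alpha$, and let $\sigma$ be
least with $g(\sigma)\geq\beta$. The values $g(\xi)$ for $\xi<\sigma$ are
cofinal in $\beta$, so $\sigma$ is a limit ordinal and $g(\sigma)=\beta$. Thus
$\sigma<\rho$ and $\beta\in C_\alpha$. We have $\sigma\leq g(\sigma)=\beta$, and
equality is ruled out by \eqref{Eq.NoFixedPoints}, since $\beta>\mu$.

Hypothesis (i) of lemma \ref{Lemma.Condensation} holds by the choice of
$\sigma$. Hypothesis (ii) holds because $g(\sigma)=\beta$, so that
$S(\gamma,\sigma)\neq S(\alpha,\sigma)=S(\beta,\sigma)$ for $\gamma\in K$ with
$\sigma\leq\gamma<\beta$. By the lemma, $\beta$ falls under case 4, and
$$C_\beta=\{\,g(\xi)\mid\xi<\sigma\text{ and }g(\xi)>\mu\,\}=C_\alpha\cap\beta.$$

\smallskip
\emph{Case 5: $\rho$ is zero or a successor.} Let
$\tau=\max\{\mu,\ \rho,\ \sup_{\xi<\rho}g(\xi)\}$, which is below $\alpha$ in
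this case. We collect the stages at which new statements about $V_\rho$ become
true:
$$C_\alpha=\{\,\gamma\in K\mid\gamma>\tau\text{ and }
S(\delta,\rho)\neq S(\gamma,\rho)\text{ for all }\delta\in K\text{ with }
\rho\leq\delta<\gamma\,\}.$$
To see that this is unbounded, let $\delta\in K$ be above $\tau$. Since
$g(\rho)=\alpha$, some statement belongs to $S(\alpha,\rho)$ but not to
$S(\delta,\rho)$. By lemma \ref{Lemma.Basic}(2), it belongs to $S(\gamma,\rho)$
for all sufficiently large $\gamma\in K$. The least $\gamma\in K$ above $\delta$
with $S(\gamma,\rho)\neq S(\delta,\rho)$ is an element of $C_\alpha$.

Suppose that $\beta<\alpha$ is a limit point of $C_\alpha$. Then $\beta\in K$ and
$\beta>\tau$. For $\delta\in K$ with $\rho\leq\delta<\beta$, there is
$\gamma\in C_\alpha$ strictly between $\delta$ and $\beta$, and so
$S(\delta,\rho)\subsetneq S(\gamma,\rho)\subseteq S(\beta,\rho)$. Hence
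$\beta\in C_\alpha$, and lemma \ref{Lemma.Condensation} applies with
$\sigma=\rho$. So $\beta$ falls under case 5, with the same $n$, $\rho$ and
$\tau$, and with $K\cap\beta$ in place of $K$. Therefore
$C_\beta=C_\alpha\cap\beta$.

\smallskip
The definition of $C_\alpha$ uses only the satisfaction relations of the
$V_\gamma$ for $\gamma\leq\alpha$, and it is absolute to $V_\theta$ for every
limit ordinal $\theta>\alpha+\omega$. Thus $x=C_\alpha$ holds if and only if it
holds in some such $V_\theta$ containing $x$, and if and only if it holds in
all of them. Since $y=V_\theta$ is a $\Pi_1$ relation, the sequence is
$\Delta_2$.
\end{proof}

\begin{proof}[Proof of main theorem \ref{Main.Square}]
Take the sequence of theorem \ref{Theorem.Coherent}. Let $D$ be a club definable
from $p$, and let $k$ be as in lemma \ref{Lemma.Clubs}. If $\alpha$ is a limit
point of $\Cor_k$ with $p\in V_\alpha$, then $K_k(\alpha)=\Cor_k\cap\alpha$ by
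\eqref{Eq.Correct}. This set is unbounded in $\alpha$, so it contains a final
segment of $C_\alpha$, and a final segment of it is contained in $D$. This
proves (3).

Suppose that $D$ is a definable thread. Apply (3) to the club of limit points of
$D$, obtaining an $\alpha$ such that all sufficiently large elements of
$C_\alpha$ are limit points of $D$. Then $\alpha$ is a limit point of $D$, and so
$C_\alpha=D\cap\alpha$. But the successor points of $D$ are unbounded in
$\alpha$, a contradiction.
\end{proof}

The other ingredient of Jensen's square principle, a nonreflecting stationary
class, comes along with the sequence. We record it, although the tree
construction will not use it.

\begin{corollary}
The class $E$ of limit ordinals $\alpha$ for which $C_\alpha$ has order type
$\omega$ meets every definable club, but $E\cap\beta$ is nonstationary in every
$\beta$ of uncountable cofinality.
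\end{corollary}

\begin{proof}
If $\beta$ has uncountable cofinality, then the limit points of $C_\beta$ form a
club in $\beta$, and by coherence only the first of them is in $E$.

Now suppose that a formula defines a club $D_p$ from some parameter $p$, with
$D_p\cap E=\emptyset$. Let $P$ be the set of all such parameters of least rank.
Then $D=\bigcap_{p\in P}D_p$ is a club by replacement, it is disjoint from $E$,
and it is definable without parameters. So $\Cor_k\subseteq D$ for some $k$. Let
$\alpha$ be the least limit point of $\Cor_k$. By \eqref{Eq.Correct}, the set
$K_k(\alpha)$ is unbounded in $\alpha$ and has order type $\omega$. By the last
clause of theorem \ref{Theorem.Coherent}, the order type of $C_\alpha$ is also
$\omega$. Thus $\alpha\in D\cap E$, a contradiction.
\end{proof}

\section{Eliminating parameters from antichains}

Given a parameter-free well-ordering of the universe, one could eliminate the
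parameter from the definition of a proper class antichain by choosing the least
parameter that works. In $\ZF$ we can only narrow the parameters down to a set.
For trees, this is enough.

\begin{lemma}\label{Lemma.Parameters}
Let $T$ be an $\Ord$-tree definable without parameters. If $T$ has a definable
proper class antichain, then it has one that is definable without parameters.
\end{lemma}

\begin{proof}
Suppose that $A_p=\{\,t\mid\psi(t,p)\,\}$ is a proper class antichain in $T$ for
some $p$. This is a first-order property of $p$, so the set $P$ of such $p$ of
least rank is definable without parameters. So is the proper class
$A=\bigcup_{p\in P}A_p$.

For $t\in A$, let $h(t)$ be the order type of $\{\,s\in A\mid s<_Tt\,\}$. Each
$A_p$ contains at most one predecessor of $t$. The map
$s\mapsto\{\,p\in P\mid s\in A_p\,\}$ therefore sends the predecessors of $t$ in
$A$ to pairwise disjoint nonempty subsets of $P$. In particular it is injective,
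and so $h(t)$ is less than the Hartogs number of the power set of $P$.

Since $h$ is bounded and $A$ is a proper class, replacement implies that
$\{\,t\in A\mid h(t)=\eta\,\}$ is a proper class for some $\eta$. For the least
such $\eta$, this class is definable without parameters. It is an antichain,
because $h(s)<h(t)$ whenever $s<_Tt$ are in $A$.
\end{proof}

\section{Proving the main theorems}\label{Section.Tree}

We now build the tree. The use of a coherent sequence to carry canonical
branches through limit levels is due to Jensen \cite{Jensen}. The arrangement
used here, in which all limit levels are treated alike and antichains are met at
the successor points of $C_\alpha$, follows the microscopic approach of Brodsky
and Rinot \cite{BR1,BR2}. Where they consult a diamond sequence, we consult the
subsets of $V_\gamma$ that are definable there without parameters.

The nodes are binary sequences of ordinal length, ordered by extension, and
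$\hgt(t)$ is the length of $t$. Every node counts as an extension of itself. Fix
a computable list $\langle\varphi_m\mid m<\omega\rangle$ of the formulas with one
free variable and no parameters, in which each appears infinitely often. For
$\xi=\lambda+m$, where $\lambda$ is a limit ordinal and $m<\omega$, put
$\varphi_\xi=\varphi_m$. Each formula is then $\varphi_\xi$ for unboundedly many
$\xi$ below any given limit ordinal.

We define by recursion the levels $T_\alpha\subseteq 2^\alpha$, together with a
well-ordering of each level. Nodes on different levels are compared by height,
and the word \emph{least}, applied to nodes, refers to the resulting
well-ordering. We maintain that the part of the tree built so far is closed
under initial segments, and that each of its nodes has an extension on every
higher level built so far.

Let $T_0=\{\emptyset\}$. Let $T_{\alpha+1}$ consist of all $t\concat i$ with
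$t\in T_\alpha$ and $i<2$, ordered first by $t$ and then by $i$.

Suppose that $\alpha$ is a limit ordinal, and let
$\langle\gamma_\xi\mid\xi<\theta\rangle$ be the increasing enumeration of
$C_\alpha$. Note that $\theta$ is a limit ordinal. Given a node $x$ of
$T_{<\alpha}=\bigcup_{\beta<\alpha}T_\beta$, let $\xi_0$ be least with
$\gamma_{\xi_0}>\hgt(x)$. We define an increasing sequence of nodes
$t_\xi\in T_{\gamma_\xi}$, for $\xi_0\leq\xi<\theta$, by three rules.
\begin{enumerate}
\item[(a)] $t_{\xi_0}$ is the least extension of $x$ on level $\gamma_{\xi_0}$.
\item[(b)] Given $t_\xi$, let $\gamma=\gamma_{\xi+1}$. Consider the extensions of
$t_\xi$ on level $\gamma$ that have a proper initial segment $s\in V_\gamma$ with
$V_\gamma\models\varphi_\xi[s]$. If there are any, $t_{\xi+1}$ is the least of
them. Otherwise it is the least extension of $t_\xi$ on level $\gamma$.
\item[(c)] If $\xi>\xi_0$ is a limit, then
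$t_\xi=\bigcup_{\xi_0\leq\eta<\xi}t_\eta$.
\end{enumerate}
Let $b^\alpha_x$ be the union of the $t_\xi$, and put
$$T_\alpha=\{\,b^\alpha_x\mid x\in T_{<\alpha}\,\}.$$
Order the nodes $t$ of this level according to the least $x$ with
$t=b^\alpha_x$.

We must check that rule (c) produces a node of the tree. If $\xi$ is a limit with
$\xi_0<\xi<\theta$, then $\beta=\gamma_\xi$ is a limit point of $C_\alpha$ above
$\hgt(x)$, and so $C_\beta=\{\,\gamma_\eta\mid\eta<\xi\,\}$. The rules depend on
$\alpha$ only through the enumeration of $C_\alpha$. Consequently the nodes
$t_\eta$ for $\xi_0\leq\eta<\xi$ are the very nodes that were used to define
$b^\beta_x$, and $t_\xi=b^\beta_x\in T_\beta$, as required. Since $b^\alpha_x$
extends $x$ and has all of its proper initial segments in $T_{<\alpha}$, the
inductive requirements are preserved.

This defines the $\Ord$-tree $T=\bigcup_\alpha T_\alpha$ without parameters. A
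class $D\subseteq T$ is \emph{dense} if every node has an extension in $D$.

\begin{lemma}\label{Lemma.Sealing}
If $D\subseteq T$ is dense and definable without parameters, then there is an
$\alpha$ such that every node of $T_\alpha$ has a proper initial segment in $D$.
\end{lemma}

\begin{proof}
Let $\varphi$ define $D$. By reflection and replacement, there is a definable
club $F$ of limit ordinals $\gamma$ such that $\varphi$ is absolute between
$V_\gamma$ and $V$, and every node of $T_{<\gamma}$ has an extension in
$D\cap T_{<\gamma}$. Note that $T_{<\gamma}\subseteq V_\gamma$, as $\gamma$ is a
limit. By main theorem \ref{Main.Square}, there is an $\alpha$ for which a final
segment of $C_\alpha$ is contained in $F$.

Consider any node $b^\alpha_x$ of $T_\alpha$, with the notation of its
definition. Choose $\xi$ with $\xi_0\leq\xi<\theta$ such that
$\varphi_\xi=\varphi$ and $\gamma=\gamma_{\xi+1}$ belongs to $F$. The node
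$t_\xi$ has an extension in $D\cap T_{<\gamma}$, which can be extended further
to level $\gamma$. So the first alternative of rule (b) applies, and $t_{\xi+1}$
has a proper initial segment $s$ with $V_\gamma\models\varphi[s]$. Since
$\gamma\in F$, we have $s\in D$.
\end{proof}

\begin{proof}[Proof of main theorem \ref{Main.Suslin}]
We begin with antichains. By lemma \ref{Lemma.Parameters}, it suffices to
consider an antichain $A\subseteq T$ that is definable without parameters. Let
$D$ consist of the nodes that either extend an element of $A$ or are comparable
with no element of $A$. This class is dense and definable without parameters.
Let $\alpha$ be as in lemma \ref{Lemma.Sealing}. If some $a\in A$ had height at
least $\alpha$, it would have a proper initial segment $s\in D$. Being comparable
with $a$, the node $s$ would have to extend an element of $A$, and that element
would lie strictly below $a$. This is impossible, so $A\subseteq T_{<\alpha}$ is
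a set.

If $T$ had a definable proper class chain, its union would be a definable
function $b:\Ord\to 2$ with all of its initial segments in $T$. The nodes
$(b\restrict\xi)\concat(1-b(\xi))$ would then form a definable proper class
antichain. Thus $T$ is definably Suslin.

To count the levels, assign to each node a finite sequence of ordinals as its
code. The root has the empty code. The code of $t\concat i$ is that of $t$
followed by $i$. The code of a node $t$ of limit height $\alpha$ is that of $x$
followed by $\alpha$, where $x$ is least with $t=b^\alpha_x$. A node is
determined by its code, so $T_\alpha$ injects into $(\alpha+1)^{<\omega}$. For
infinite $\alpha$ this set has size $|\alpha|$, provably in $\ZF$.

Finally, the recursion up to level $\alpha$ uses only the sets $C_\beta$ and the
satisfaction relations of the $V_\beta$ for $\beta\leq\alpha$. It is absolute to
$V_\lambda$ for every limit $\lambda>\alpha+\omega$, and so $T$ is $\Delta_2$, as
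in the proof of theorem \ref{Theorem.Coherent}.
\end{proof}

That Suslin trees give rise to strong colorings is classical; see \cite{Shore}.
The argument adapts to the present setting.

\begin{proof}[Proof of main theorem \ref{Main.Coloring}]
The well-ordering of $T$ has order type $\Ord$, so it suffices to color pairs of
nodes. For a node $s$ of height $\delta$, let $s^*$ be its least extension on
level $\delta+\delta$. If $t$ properly extends $s$ and is incomparable with
$s^*$, then the first disagreement between $t$ and $s^*$ occurs at a coordinate
$\delta+\eta$, and we put $c(\{s,t\})=\eta$. All other pairs receive color $0$.

Let $X\subseteq T$ be a definable proper class. Among the nodes having no
extension in $X$, those that are minimal in the tree order form a definable
antichain, which is contained in some $T_{<\alpha}$. Fix $x\in X$ of height at
least $\alpha$. Every extension $y$ of $x$ has an extension in $X$. For otherwise
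$y$ would extend a member of that antichain, and this member would be an initial
segment of $x$, although $x\in X$.

Given any ordinal $\eta$, we can therefore find $s\in X$ extending $x$ with
height $\delta>\eta$, and then $t\in X$ extending
$(s^*\restrict(\delta+\eta))\concat(1-s^*(\delta+\eta))$. For these nodes,
$c(\{s,t\})=\eta$.
\end{proof}

Kurepa's passage from trees to lines, and his observation about products, also
go through.

\begin{corollary}
There is a definable dense linear order in which no set is dense, but in which
every definable class of pairwise disjoint nonempty open intervals is a set.
Also, the $\Ord$-chain condition for definable antichains is not preserved by
products.
\end{corollary}

\begin{proof}
Order $T$ by comparing the sequences $t\concat\frac12$ lexicographically, and
represent intervals by their endpoints. The cone of extensions of any node is
convex. If $a<b$, then the interval $(a,b)$ contains the cone above $b\concat0$
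when $b$ extends $a$, and the cone above $a\concat1$ otherwise. So the order is
dense, and a definable proper class of disjoint intervals would yield a
definable proper class antichain. Any set of nodes misses the cone above a
sufficiently high node $t$, and hence misses the interval
$(t\concat0,t\concat1)$.

For the second claim, the pairs $(t\concat0,t\concat1)$ for $t\in T$ are pairwise
incompatible in $T\times T$.
\end{proof}

\section{The role of definability}

Definability enters main theorem \ref{Main.Suslin} twice, in the complexity of
the tree and in the restriction on its chains and antichains. As for the first,
large cardinals prevent us from improving $\Delta_2$ to $\Sigma_1$.

\begin{observation}[$\ZFC$]\label{Observation.Sigma1}
If there is a proper class of measurable cardinals, then every
$\Sigma_1$-definable class $S\subseteq 2^{<\Ord}$ with elements of every length
contains a definable proper class chain.
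\end{observation}

\begin{proof}
Let $S$ be defined by the $\Sigma_1$ formula $\psi(t,p)$, let $\kappa$ be
measurable with $p\in V_\kappa$, and let $t\in S$ have length $\kappa$. Iterate a
normal measure on $\kappa$ through the ordinals, obtaining embeddings
$j_{\alpha\beta}:M_\alpha\to M_\beta$ with $M_0=V$, and put
$t_\alpha=j_{0\alpha}(t)$. Then $\psi(t_\alpha,p)$ holds in $M_\alpha$, and hence
in $V$. For $\alpha<\beta$, the length of $t_\alpha$ is the critical point of
$j_{\alpha\beta}$, so $t_\beta$ properly extends $t_\alpha$.
\end{proof}

As for the second, consider G\"odel--Bernays set theory $\GB$, and its extension
$\GBC$ by global choice. In these theories an \emph{$\Ord$-Suslin tree} is an
$\Ord$-tree having no proper class chain or antichain at all. Over $\GBC$, the
assertion that every $\Ord$-tree has a cofinal branch implies that there are
$n$-Mahlo cardinals for each standard $n$ \cite{EnayatNFU}. The Suslin hypothesis
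for classes, by contrast, has no new consequences for sets, and neither does its
negation.

We use two standard facts about class forcing. First, every countable model $M$
of $\ZFC$ has a global well-ordering $W$ such that $M$, together with the classes
definable in $\langle M,W\rangle$, satisfies $\GBC$ \cite{Felgner}. Second,
suppose that a class forcing notion in a countable model of $\GBC$ is
\emph{${<}\Ord$-distributive}, meaning that every set-indexed class sequence of
dense open classes has dense intersection. Then its generic extensions satisfy
$\GBC$ and have no new sets; see \cite[chapter 2]{Friedman} and \cite{GHK}.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item If all classes of a model of $\GB$ are definable from a single class and
set parameters, then the model has an $\Ord$-Suslin tree.
\item Every countable model of $\ZFC$ has an expansion to a model of $\GBC$ with
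an $\Ord$-Suslin tree, and another with none.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $W$ be the class in question. Add a predicate for $W$ to the
language, and replace each structure $\langle V_\gamma,\in\rangle$ by
$\langle V_\gamma,\in,W\cap V_\gamma\rangle$. Replacement and reflection hold in
the expanded language, so the construction of the square sequence and the tree
goes through unchanged. It produces an $\Ord$-tree with no proper class chain or
antichain definable from $W$ and set parameters. Together with the first fact
above, this also gives the first half of (2).

For the second half, let $\langle M,\mathcal X\rangle$ be a countable model of
$\GBC$ in which $S$ is an $\Ord$-Suslin tree. Discarding the nodes with only set
many extensions, we may assume that every node has extensions on all higher
levels. Let $\langle D_i\mid i\in I\rangle$ be a set-indexed class sequence of
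dense open subclasses of $S$. The minimal elements of each $D_i$ form an
antichain, and hence a set. By replacement, there is one $\alpha$ above the
heights of all these minimal elements. A node $s$ of height at least $\alpha$ has
an extension in $D_i$, which lies above a minimal element of $D_i$. That minimal
element lies below $s$, and so $s\in D_i$. Thus $S$ is ${<}\Ord$-distributive.
Forcing with it gives a countable model $\langle M,\mathcal X'\rangle$ of $\GBC$,
with $\mathcal X\subseteq\mathcal X'$, in which $S$ has a cofinal branch.

Starting from any countable $\GBC$ expansion of $M$, repeat this step to form a
chain $\mathcal X_0\subseteq\mathcal X_1\subseteq\cdots$. By bookkeeping, arrange
that every $\Ord$-tree in any $\mathcal X_m$ is considered at some later step,
and receives a cofinal branch if it is still Suslin then. Each axiom of $\GBC$
involves only finitely many classes, so $\langle M,\bigcup_m\mathcal X_m\rangle$
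satisfies $\GBC$. In this model every $\Ord$-tree has a proper class chain or
antichain.
\end{proof}

\section{Questions}

With diamond one can build Suslin trees having a variety of additional features.
Those constructions typically meet, at a single limit level $\alpha$, as many
requirements as there are nodes below $\alpha$. In our construction each branch
attends to only countably many formulas, independently of the other branches,
and it is not clear how much more can be arranged.

\begin{question}
Does $\ZF$ prove that there is a definably Suslin subtree of $2^{<\Ord}$ in which
any two nodes on the same level differ in only finitely many places?
\end{question}

\begin{question}
Does $\ZF$ prove that there are two definable $\Ord$-trees whose levelwise
product is definably Suslin?
\end{question}

Lastly, main theorem \ref{Main.Suslin} and observation \ref{Observation.Sigma1}
leave one level of complexity undecided.

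\begin{question}
Does $\ZFC$ prove that there is a $\Pi_1$-definable subtree of $2^{<\Ord}$,
closed under initial segments, that is definably Suslin?
\end{question}

\end{document}
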